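\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\mN}{\mathbf{N}}
\newcommand{\mM}{\mathbf{M}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spr}{spread}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Out}{out}

\title{Sparsest Cuts Determine the Onset of Polarization\\ in a Sigmoidal Bounded-Confidence Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
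We determine when, and along which division of a network, polarization emerges in the sigmoidal bounded-confidence model of Brooks, Chodrow, and Porter. The model has a steepness parameter $\gamma$ and a confidence parameter $\delta\in(0,4)$, and we place its zealots at the opinions $\pm1$. On every connected graph, and for $\gamma$ above a graph-independent constant, each split into two camps carries at most one linearly stable polarized state. This state appears at a single threshold, which we locate up to an additive constant, and persists thereafter. We then prove that polarization first emerges when
\[
8e\,\gamma\,e^{-(4-\delta)\gamma}\,\phi=1+o(1)\,,
\]
where $\phi$ is the value of the graph's sparsest cut, weighted by exposure to the zealots. The error is controlled by one explicit parameter, uniformly in the size of the graph. With unit exposures, the law holds for graphs with $n$ nodes and maximum degree $\Delta$ whenever $\phi\gg\sqrt{\Delta\log n}$. It holds for every connected graph when the exposures are weak. Below the threshold, all trajectories approach approximate consensus, and they reach exact consensus if the exposures are balanced. At the threshold, the possible spread of opinions jumps to nearly its maximum value, along a nearly sparsest cut. Locating this transition to within an additive constant is therefore as hard as approximating a sparsest cut to within a constant factor.
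\end{abstract}

\section{Introduction}\label{sec:intro}

A central problem in opinion dynamics is to explain how a connected population can remain divided. Linear averaging models offer only a limited explanation. Without zealots (i.e., agents with fixed opinions), they reach consensus \cite{abelson}. With zealots, they have one steady state, which attracts all initial conditions \cite{taylor}. In bounded-confidence models (BCMs) \cite{deffuant,hk}, agents discount opinions that are far from their own. Opposing camps can then persist even when many edges join them.

Brooks, Chodrow, and Porter \cite{bcp} connected these two types of model with a sigmoidal BCM (SBCM). Its influence function is constant when a steepness parameter $\gamma$ is $0$ and tends to a step function as $\gamma\to\infty$. They analyzed both limits. For intermediate $\gamma$, they studied path graphs and graphs with balanced exposure to two zealots. On a regular graph whose nodes all see both zealots, they proved that the neutral state loses stability along Laplacian eigenvectors. For two linked cliques, they observed numerically that community structure favors polarization. They left the analysis of general graph topologies open. The basic question is the following: \emph{at which $\gamma$ does a given network first sustain polarization, and which agents end up on each side?}

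Most existing links between topology and polarization are spectral. In the models of \cite{bizyaeva,xing}, opinion patterns bifurcate from a neutral state along eigenvectors. In the linear Friedkin--Johnsen model, Laplacian eigenvalues and the Cheeger constant bound measures of disagreement \cite{gaitonde,racz}. Other stability criteria involve effective resistances \cite{homs} or, for binary choices, the cohesion of a prescribed set of nodes \cite{banisch,morris}. The principle that bottlenecks stabilize nonconstant states goes back to Matano \cite{matano}. We know of no earlier result that gives the onset of polarization in a BCM on general graphs.

We answer the question in terms of a combinatorial quantity. Suppose for the moment that each of $n$ persuadable nodes is adjacent to one zealot at $+1$ and one zealot at $-1$. Let
\[
\phi=\min_S\frac{n\,\cut(S)}{|S|\,|S^c|}
\]
be the value of the sparsest cut of the persuadable graph. We prove (Theorem~\ref{thm:onset}) that polarization emerges at
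\begin{equation}\label{eq:headline}
\gamma=\frac{1}{4-\delta}\left(\log\phi+\log\log\phi+\log\frac{8e}{4-\delta}\right)+o(1)\,,
\end{equation}
provided that $\phi\gg\sqrt{\Delta\log n}$. Here $\delta$ is the confidence parameter and $\Delta$ is the maximum degree. Below this value, every trajectory converges to consensus. Above it, every sparsest cut carries a linearly stable polarized state. The theorem allows weighted edges and unequal exposures, and it applies to every connected graph if the zealots are sufficiently weak. With no assumption on the strength of the zealots, we also classify the stable polarized states and find the threshold of each one up to an additive constant (Theorem~\ref{thm:splits}).

It is easy to guess \eqref{eq:headline}. If two camps move rigidly and an edge of length $z$ in opinion space exerts a force $f(z)$, then the gap $z$ between the camps approximately satisfies $2-z=\phi f(z)$. The threshold is the point at which this equation acquires a solution near $2$. A proof must overcome two difficulties. It must exclude all other configurations, including ones with many intermediate opinions. It must also show that the two sides of a sparsest cut hold together at every node, although they need not even be connected.

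In Section~\ref{sec:model}, we define the model. In Section~\ref{sec:basic}, we collect basic estimates. We classify polarized states in Section~\ref{sec:splits}, prove the threshold law in Section~\ref{sec:onset}, and derive consequences in Section~\ref{sec:consequences}. We discuss limitations and open questions in Section~\ref{sec:conclusions}.

\section{The sigmoidal bounded-confidence model (SBCM)}\label{sec:model}

Let $\cG$ be a connected undirected graph on a set $\cP$ of $n\ge2$ persuadable nodes. It has edge weights $a_{ij}=a_{ji}\ge0$ and no self-edges. We add two zealot nodes, $+$ and $-$, with opinions $x_\pm=\pm1$. The \emph{exposures} of node $i$ are $a_{i+}=p_i\ge0$ and $a_{i-}=q_i\ge0$. We assume that $p_i>0$ and $q_j>0$ for some $i\ne j$. The SBCM is
\begin{equation}\label{eq:dynamics}
\frac{dx_i}{dt}=\frac{\sum_j a_{ij}\,\omega(x_j-x_i)\,(x_j-x_i)}{\sum_j a_{ij}\,\omega(x_j-x_i)}\,,
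\qquad
\omega(z)=\frac{1}{1+e^{\gamma(z^2-\delta)}}\,,
\end{equation}
where $i\in\cP$, the sums run over $\cP\cup\{+,-\}$, and $\gamma\ge0$. In the setting of \cite{bcp}, the graph is unweighted and $p_i$ and $q_i$ count the zealots of each sign that are adjacent to $i$. Multiplying all weights and exposures by one constant does not change \eqref{eq:dynamics}, so we may assume that every edge of $\cG$ has weight at least $1$.

For $A,B\subseteq\cP$, we write $a(A,B)=\sum_{i\in A,\,j\in B}a_{ij}$, $p(A)=\sum_{i\in A}p_i$, and $q(A)=\sum_{i\in A}q_i$. We set $A^c=\cP\setminus A$ and
\[
\cut(A)=a(A,A^c)\,,\qquad \vol(A)=a(A,\cP)\,,\qquad V=\vol(\cP)\,.
\]
A \emph{split} is a nonempty proper subset $S$ of $\cP$. Its \emph{camps} are $S$, which sides with the zealot $+$, and $S^c$, which sides with the zealot $-$. Its \emph{sparsity} is
\[
\phi(S)=\cut(S)\left(\frac1{p(S)}+\frac1{q(S^c)}\right)\in(0,\infty]\,.
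\]
A \emph{sparsest cut} is a split that attains $\phi=\min_S\phi(S)<\infty$. We also use the conductance $\Phi$, an associated length $\Lambda$, and the overall imbalance $K$ of the exposures:
\begin{equation}\label{eq:parameters}
\Phi=\min_S\frac{\cut(S)}{\min\{\vol(S),\vol(S^c)\}}\,,\qquad
\Lambda=\frac{\log V}{\Phi}\,,\qquad
K=\max\left\{\frac{p(\cP)}{q(\cP)},\frac{q(\cP)}{p(\cP)}\right\}.
\end{equation}

We fix $\delta\in(0,4)$, so that the two zealot opinions are outside each other's confidence bound. We also fix $r\in(0,1/4]$ with
\[
r^2<\delta<(2-2r)^2\,.
\]
A state $\vx$ is \emph{$S$-polarized} if $|x_i-1|\le r$ on $S$ and $|x_i+1|\le r$ on $S^c$. Its \emph{spread} is $\spr(\vx)=\max_{\cP}x_i-\min_{\cP}x_i$, and it is a \emph{consensus} if its spread is $0$. The constants $C,C_0,C_1,C_2,\gamma_0,\eps_0$ depend only on $\delta$ and $r$. The value of $C$ can change from line to line.

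Finally, we define
\[
c(\gamma)=8e\,\gamma\,e^{-(4-\delta)\gamma}\,,\qquad
\Gamma(t)=\min\left\{\gamma\ge\tfrac{2}{4-\delta}:\ c(\gamma)\,t\le1\right\}.
\]
As $\phi\to\infty$, the value $\Gamma(\phi)$ is given by the right-hand side of \eqref{eq:headline}. For $\gamma\ge2/(4-\delta)$, we have
\begin{equation}\label{eq:c-slope}
-(4-\delta)\le(\log c)'(\gamma)\le-(4-\delta)/2\,.
\end{equation}

\section{Steady states and the influence function: Basic results}\label{sec:basic}

Let $f(z)=f_\gamma(z)=z\,\omega(z)/\omega(0)$. This function is odd, and equation \eqref{eq:dynamics} takes the form
\begin{equation}\label{eq:force}
s_i(\vx)\,\frac{dx_i}{dt}=\sum_j a_{ij}f(x_j-x_i)=-\frac{\partial H}{\partial x_i}\,.
\end{equation}
Here $s_i(\vx)>0$, and $H$ is the sum of $a_{ij}\int_0^{x_i-x_j}f$ over all edges, including those to zealots. From $\omega'=-2\gamma z\,\omega(1-\omega)$ and $\omega(0)\ge1/2$, we obtain
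\begin{equation}\label{eq:elementary}
0\le f(z)\le z\ \text{ and }\ f'(z)\ge-4\gamma\ \text{ on }[0,2]\,,\qquad
f(z)\ge z/2\ \text{ on }[0,\sqrt\delta\,]\,.
\end{equation}

\begin{prop}\label{prop:basic}
Every trajectory is bounded, and its limit set is a connected set of steady states. Every steady state lies in $(-1,1)^n$. A steady state is linearly stable if and only if the Hessian $\nabla^2H$ is positive definite there.
\end{prop}

\begin{proof}
The cubes $[-R,R]^n$ with $R\ge1$ are forward invariant, and $H$ decreases strictly along nonconstant trajectories. The first claim follows from LaSalle's invariance principle.

Suppose that a steady state has a maximum $x_i\ge1$. Each term of the sum in \eqref{eq:force} is then nonpositive, so each term vanishes. Therefore $q_i=0$, and all neighbors of $i$ in $\cG$ also attain the maximum. Connectivity gives $q(\cP)=0$, which is a contradiction. The minimum is analogous.

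At a steady state, the Jacobian matrix is $-\mathbf{S}^{-1}\nabla^2H$, where $\mathbf{S}=\operatorname{diag}(s_i)$. As in \cite{bcp}, it is similar to $-\mathbf{S}^{-1/2}(\nabla^2H)\mathbf{S}^{-1/2}$. This gives the last claim.
\end{proof}

In a polarized steady state, edges within a camp have length at most $r$ and edges between camps have length at least $2-2r$. We describe $f$ on these two ranges. Let
\[
\beta=\tfrac12\left[(2-2r)^2-\delta\right],\qquad
\zeta=\frac{\beta}{2+\beta}<\frac12\,,\qquad
h_\gamma(z)=f_\gamma(z)-z\,.
\]

\begin{lm}\label{lm:shape}
There exists $\gamma_0\ge\max\{2,2/(4-\delta)\}$ such that the following statements hold for $\gamma\ge\gamma_0$:
\begin{enumerate}
\item If $|z|\le r$, then $|h_\gamma|\le\zeta z^2/2$, $|\partial_\gamma h_\gamma|\le\zeta z^2/2$, and $|h_\gamma'|\le\zeta|z|$. Additionally, $f'>0$, $f'+f''>0$, and
\begin{equation}\label{eq:sandwich}
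1-e^{-z}\le f(z)\le e^z-1\,.
\end{equation}
\item If $2-2r\le z\le2$, then $f'\le-2\gamma f$, $f'+f''>0$, and $\partial_\gamma f\le-\beta f$.
\end{enumerate}
\end{lm}

\begin{proof}
We have $h_\gamma(z)=z\,(e^{-\gamma\delta}-e^{\gamma(z^2-\delta)})\,\omega(z)$, so $h_\gamma(0)=h_\gamma'(0)=0$. On $[-r,r]$, both $|h_\gamma''|$ and $|\partial_\gamma h_\gamma''|$ are bounded by a polynomial in $\gamma$ times $e^{-\gamma(\delta-r^2)}$. They are thus at most $\zeta$ for large $\gamma$. Integrating in $z$ gives the first statement. For \eqref{eq:sandwich}, we also use the inequality $e^z-1-z\ge z^2/3$ on $[-1,1]$.

On $[2-2r,2]$, we have $z\ge3/2$ and $\omega\le e^{-2\beta\gamma}$. The function $\ell=\log f$ satisfies $\ell'=-2\gamma z+O(1)$ and $\ell''=O(\gamma)$. Therefore, for large $\gamma$, we have $\ell'\le-2\gamma$ and $f'+f''=f\,(\ell'^2+\ell'+\ell'')>0$. Because $\omega(0)$ increases with $\gamma$, we also have $\partial_\gamma\ell\le-(z^2-\delta)(1-\omega)\le-\beta$.
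\end{proof}

We enlarge $\gamma_0$ finitely many times below. The next lemma explains the function $c(\gamma)$.

\begin{lm}\label{lm:ratio}
There exists $C_0$ with the following property. Let $c_-(\gamma)=(1-C_0/\gamma)\,c(\gamma)$. If $\gamma'\ge\gamma_0$, $0\le\gamma\le\gamma'$, and $\sqrt\delta\le z<2$, then
\begin{equation}\label{eq:ratio}
\frac{f_\gamma(z)}{2-z}\ge c_-(\gamma')>0
\qquad\text{and}\qquad
\frac{f_\gamma(z)}{2-z}\ge\frac{\sqrt\delta}{16}\,e^{\gamma'(2-z)}\,c(\gamma')\,.
\end{equation}
If $0\le z\le\sqrt\delta$, then $f_\gamma(z)/(2-z)\ge z/4$.
\end{lm}

\begin{proof}
The last claim follows from \eqref{eq:elementary}. For $z\ge\sqrt\delta$, the weight $\omega(z)$ is nonincreasing in $\gamma$, and $f(z)\ge z\omega(z)$. With $s=\gamma'(2-z)$, we obtain
\[
\frac{f_\gamma(z)}{(2-z)\,c(\gamma')}\ge\frac z2\cdot\frac{e^{s(2+z)}}{4es}\cdot\frac1{1+e^{-\gamma'(z^2-\delta)}}\,.
\]
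Because $e^s\ge es$, the right-hand side is at least $\sqrt\delta\,e^s/16$. This proves the second inequality. It also proves the first one when $s\ge\log(16/\sqrt\delta)$. For smaller $s$, we have $z=2-O(1/\gamma')$. The right-hand side is then $(1-O(1/\gamma'))\,e^{4s}/(4es)$, and $e^{4s}\ge4es$. We take $\gamma_0>C_0$.
\end{proof}

\section{Polarized states on arbitrary graphs}\label{sec:splits}

Fix a split $S$, and let $\gamma\ge\gamma_0$. We measure each opinion by its distance from the zealot of its own camp. That is, we set $y_i=1-x_i$ on $S$, $y_i=1+x_i$ on $S^c$, and $y_\pm=0$. Let $\In(i)$ be the set of neighbors of $i$ on its own side, and let $\Out(i)$ be the set of its neighbors on the other side. Both sets can include a zealot. Equation \eqref{eq:force} becomes $s_i\,dy_i/dt=N_i(\vy)$, where
\begin{equation}\label{eq:N}
N_i(\vy)=\sum_{j\in\In(i)}a_{ij}f(y_j-y_i)+\sum_{j\in\Out(i)}a_{ij}f(2-y_i-y_j)\,.
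\end{equation}
We call $\vy\in[0,r]^n$ a \emph{solution} if $\mN(\vy)=\mathbf0$ and a \emph{supersolution} if $\mN(\vy)\le\mathbf0$. A supersolution is \emph{strict} if it is not a solution. By Proposition~\ref{prop:basic}, the solutions are exactly the $S$-polarized steady states.

The second sum in \eqref{eq:N} grows exponentially in $\vy$, so the equation $\mN=\mathbf0$ resembles the Gelfand problem $-\nabla^2u=\lambda e^u$. We adapt two classical tools for that problem: minimal solutions \cite{crandall} and concave changes of the unknown \cite{brezis}. See \cite{mazon} for Gelfand problems with linear diffusion on graphs.

\begin{lm}\label{lm:minimal}
If there is a supersolution, then there is a solution $\vy^*$ that lies below every supersolution. The trajectory that starts at $\vy=\mathbf0$ converges to $\vy^*$. No other solution is linearly stable. If there is a strict supersolution, then $\vy^*$ is linearly stable.
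\end{lm}

\begin{proof}
By Lemma~\ref{lm:shape}, $\partial N_i/\partial y_j>0$ on $[0,r]^n$ for every edge $\{i,j\}$ of $\cG$. For small $\tau>0$, the map $\vy\mapsto\vy+\tau\mN(\vy)$ is therefore order preserving on this cube. Because $\mN(\mathbf0)\ge\mathbf0$, its iterates from $\mathbf0$ increase and remain below every supersolution. Their limit is $\vy^*$. The box $[\mathbf0,\vy^*]$ is forward invariant for the dynamics and contains no other steady state. Proposition~\ref{prop:basic} then gives the stated convergence.

We next show that $v_iN_i$ is a convex function of the variables $v_j=e^{-y_j}$. It is a nonnegative combination of terms $v_if(\log v_i-\log v_j)$ and $v_if(2+\log v_i+\log v_j)$. We multiply the Hessians of these two terms on both sides by $\operatorname{diag}(v_i,v_j)$. The results are
\[
v_i(f'+f'')\begin{bmatrix}1&-1\\-1&1\end{bmatrix}
\qquad\text{and}\qquad
v_i(f'+f'')\begin{bmatrix}1&1\\1&1\end{bmatrix}-2v_if'\begin{bmatrix}0&0\\0&1\end{bmatrix}.
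\]
Both matrices are positive semidefinite by Lemma~\ref{lm:shape}.

Let $\vy$ be a solution, let $\mM$ be the Jacobian matrix of $\mN$ at $\vy$, and let $\vy'\in[0,r]^n$. A convex function lies above its tangent plane, so
\begin{equation}\label{eq:tangent}
(\mM\vxi)_i\le e^{y_i-y_i'}N_i(\vy')\,,\qquad\text{where }\xi_j=1-e^{y_j-y_j'}\,.
\end{equation}
The matrix $\mM$ is symmetric and irreducible, and its off-diagonal entries are nonnegative. Its largest eigenvalue $\lambda$ thus has a positive eigenvector $\mathbf u$. It is conjugate to $-\nabla^2H$ by a diagonal matrix of signs, so $\vy$ is linearly stable if and only if $\lambda<0$.

If $\vy\ne\vy^*$, we take $\vy'=\vy^*$. Then $\mathbf u^T\vxi<0$, and \eqref{eq:tangent} gives $\lambda\,\mathbf u^T\vxi\le0$. Hence $\lambda\ge0$. If $\vy=\vy^*$ and $\vy'$ is a strict supersolution, then $\mathbf u^T\vxi\ge0$ and $\lambda\,\mathbf u^T\vxi<0$. Hence $\lambda<0$.
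\end{proof}

\begin{lm}\label{lm:persist}
If there is a solution at $\gamma\ge\gamma_0$, then there is a strict supersolution at $\gamma+t$ for every $t\in(0,1/\beta]$.
\end{lm}

\begin{proof}
Let $\vy$ be the solution, and set $s=\beta t/4$ and $\bar y_j=y_j-sy_j^2\in[0,y_j]$. We compare each term of $N_i(\bar\vy)$ at $\gamma+t$ with $1-2sy_i$ times the corresponding term of $N_i(\vy)$ at $\gamma$.

For $j\in\In(i)$, let $z=y_j-y_i$ and $\bar z=\bar y_j-\bar y_i=(1-2sy_i)z-sz^2$. We have $|\bar z|\le|z|$ and $|\bar z-z|\le s|z|/2$. Lemma~\ref{lm:shape} and the choice of $\zeta$ give
\begin{align*}
f_{\gamma+t}(\bar z)-(1-2sy_i)f_\gamma(z)
&=-sz^2+[h_{\gamma+t}(\bar z)-h_\gamma(\bar z)]+[h_\gamma(\bar z)-h_\gamma(z)]+2sy_ih_\gamma(z)\\
&\le\left(-s+\frac{\zeta t}2+\frac{\zeta s}2+\frac{\zeta s}4\right)z^2\le0\,.
\end{align*}
For $j\in\Out(i)$, the same lemma gives
\[
f_{\gamma+t}(2-\bar y_i-\bar y_j)\le e^{-\beta t}f_\gamma(2-y_i-y_j)<(1-2sy_i)f_\gamma(2-y_i-y_j)\,,
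\]
because $e^{-\beta t}<1-\beta t/2$. Summing these inequalities shows that $N_i(\bar\vy)\le0$ at $\gamma+t$. The inequality is strict at the endpoints of each edge between the camps.
\end{proof}

To locate the threshold of $S$, we let $b_i=\sum_{j\in\Out(i)}a_{ij}$ and consider the linear problem
\begin{equation}\label{eq:green}
(Lg)_i:=\sum_{j\in\In(i)}a_{ij}(g_i-g_j)=b_i\quad(i\in\cP)\,,\qquad g_\pm=0\,.
\end{equation}
We say that $S$ is \emph{anchored} if every connected component of each camp has positive exposure to the zealot of that camp. In this case, the maximum principle shows that $L$ has an entrywise nonnegative inverse, and we define
\[
\rho(S)=\max_{i\in S}g_i+\max_{i\in S^c}g_i>0\,.
\]
This quantity has a simple interpretation. Start a random walk at $i$, reject each step that would take it to the other side, and stop it at its own zealot. Then $g_i$ is the expected number of rejected steps. Thus $\rho(S)$ is small when both camps are echo chambers. It is reminiscent of the random-walk controversy score of \cite{garimella}.

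\begin{lm}\label{lm:bounds}
Let $\gamma\ge\gamma_0$. If there is a solution, then $S$ is anchored and $c(\gamma)\rho(S)\le11$. Conversely, if $S$ is anchored and $c(\gamma)\rho(S)\le1-1/\gamma$, then there is a solution.
\end{lm}

\begin{proof}
Let $\vy$ be a solution. Suppose that a component of a camp has no exposure to its own zealot. When we sum \eqref{eq:N} over that component, the first sums cancel and the second sums have a positive total. This is impossible, so $S$ is anchored.

Let $u_j=1-e^{-2\gamma y_j}$. By \eqref{eq:sandwich}, we have $e^{2\gamma z}-1\ge2\gamma(e^z-1)\ge2\gamma f(z)$ for $|z|\le r$. Therefore,
\[
(Lu)_i\ge2\gamma e^{-2\gamma y_i}\sum_{j\in\In(i)}a_{ij}f(y_i-y_j)
=2\gamma e^{-2\gamma y_i}\sum_{j\in\Out(i)}a_{ij}f(2-y_i-y_j)\ge2\gamma f(2)\,b_i\,,
\]
where the last step uses $f'\le-2\gamma f$. It follows that $1>u_i\ge2\gamma f(2)g_i$. Hence
\[
c(\gamma)\rho(S)\le\frac{c(\gamma)}{\gamma f(2)}\le4e\left(1+e^{-(4-\delta)\gamma}\right)\le11
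\]
if $\gamma_0$ is large.

For the converse, let $\bar y_j=\log\bigl(1+g_j/(4\gamma\rho(S))\bigr)$. For large $\gamma_0$, we have $\bar y_j\le1/(4\gamma)\le r$. By \eqref{eq:sandwich},
\[
\sum_{j\in\In(i)}a_{ij}f(\bar y_i-\bar y_j)\ge\sum_{j\in\In(i)}a_{ij}\left(1-e^{\bar y_j-\bar y_i}\right)
=\frac{e^{-\bar y_i}\,b_i}{4\gamma\rho(S)}\ge\frac{e^{-1/(4\gamma)}\,b_i}{4\gamma\rho(S)}\,.
\]
For $j\in\Out(i)$, we have $\bar y_i+\bar y_j\le1/(4\gamma)$, so
\[
f(2-\bar y_i-\bar y_j)\le f\left(2-\frac1{4\gamma}\right)\le\frac{c(\gamma)}{4\gamma\,\omega(0)}\,.
\]
Thus $\bar\vy$ is a supersolution whenever $c(\gamma)\rho(S)\le\omega(0)e^{-1/(4\gamma)}$. The right-hand side is at least $1-1/\gamma$ if $\gamma_0$ is large. Lemma~\ref{lm:minimal} then gives a solution.
\end{proof}

\begin{thm}\label{thm:splits}
Consider the SBCM on any connected graph, with any exposures. If a split $S$ is not anchored, then there is no $S$-polarized steady state for $\gamma\ge\gamma_0$. If $S$ is anchored, then there exists $\gamma_S\in[\gamma_0,\infty)$ such that the following statements hold:
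\begin{enumerate}
\item For $\gamma_0\le\gamma<\gamma_S$, there is no $S$-polarized steady state.
\item For $\gamma>\gamma_S$, there is exactly one linearly stable $S$-polarized steady state. It is the limit of the trajectory that starts with opinion $1$ on $S$ and opinion $-1$ on $S^c$.
\item The threshold satisfies $|\gamma_S-\Gamma(\rho(S))|\le C$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $I$ be the set of $\gamma\ge\gamma_0$ at which there is a solution. By Lemma~\ref{lm:bounds}, $I$ is nonempty if and only if $S$ is anchored. It is closed because $[0,r]^n$ is compact. If it is nonempty, then Lemmas~\ref{lm:minimal} and~\ref{lm:persist} show that $I=[\gamma_S,\infty)$ and that there is a strict supersolution at every $\gamma>\gamma_S$. The first two statements now follow from Lemma~\ref{lm:minimal}. The third follows from Lemma~\ref{lm:bounds} and \eqref{eq:c-slope}.
\end{proof}

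\section{The onset of polarization}\label{sec:onset}

We now consider all steady states at once, and we reduce the $O(1)$ error of Theorem~\ref{thm:splits} to $o(1)$ for the first threshold. Both directions use the following growth estimate. Arguments of this type are standard in the study of electrical flows on expanders \cite{klos,florescu}.

\begin{lm}\label{lm:growth}
Let $\theta\in(0,1]$, and let $A_0\subseteq\dots\subseteq A_k\subseteq\cP$. Suppose that, for each $j<k$, the set $A_j$ is a split and $\vol(A_{j+1})\ge\vol(A_j)+\theta\cut(A_j)$. Then $k\le6\Lambda/\theta$.
\end{lm}

\begin{proof}
For $j<k$, the ratio $\vol(A_j)/\vol(A_j^c)$ lies in $[1/V,V]$. At each step, either its numerator is multiplied by at least $1+\theta\Phi$ or its denominator is multiplied by at most $1-\theta\Phi$. Hence $(k-1)\log(1+\theta\Phi)\le2\log V$. Because $\Phi\le1$ and $V\ge2$, we obtain $k\le1+4\Lambda/\theta\le6\Lambda/\theta$.
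\end{proof}

\subsection{Disagreement requires sparse cuts}

For a state $\vx$ and a \emph{level} $\tau\in[\min_\cP x_i,\max_\cP x_i)$, let $S_\tau=\{i\in\cP:x_i>\tau\}$. We write $z_{ij}=|x_i-x_j|$. The next lemma is the key inequality. Its proof uses a test function of Picone type \cite{amghibech}, with a different denominator on each side of the level.

\begin{lm}\label{lm:cut}
For every $\gamma\ge0$, every steady state $\vx$, and every level $\tau$,
\begin{equation}\label{eq:cut}
\frac1{\cut(S_\tau)}\sum_{i\in S_\tau,\ j\in S_\tau^c}a_{ij}\,\frac{f(z_{ij})}{2-z_{ij}}\le\frac1{\phi(S_\tau)}\,.
\end{equation}
\end{lm}

\begin{proof}
Multiplying the $i$th steady-state equation by a number $\psi_i$ and summing gives
\begin{equation}\label{eq:weak}
\sum_{\{i,j\}\subseteq\cP}a_{ij}f(x_i-x_j)(\psi_i-\psi_j)=\sum_{i\in\cP}\psi_i\left[p_if(1-x_i)-q_if(1+x_i)\right].
\end{equation}
For $\alpha\in[0,1]$, we choose
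\[
\psi_i=\frac{\alpha^2}{1-x_i}\quad(i\in S_\tau)\,,\qquad
\psi_j=-\frac{(1-\alpha)^2}{1+x_j}\quad(j\in S_\tau^c)\,.
\]
Because $0\le f(z)\le z$, the right-hand side of \eqref{eq:weak} is at most $\alpha^2p(S_\tau)+(1-\alpha)^2q(S_\tau^c)$. The minimum of this expression over $\alpha$ is $\cut(S_\tau)/\phi(S_\tau)$.

Every term on the left-hand side is nonnegative, because $\psi_i$ is a nondecreasing function of $x_i$. For $i\in S_\tau$ and $j\in S_\tau^c$, the Cauchy--Schwarz inequality gives
\[
\psi_i-\psi_j\ge\frac1{(1-x_i)+(1+x_j)}=\frac1{2-z_{ij}}\,.
\]
Keeping only these terms proves \eqref{eq:cut}.
\end{proof}

In particular, Lemmas~\ref{lm:ratio} and~\ref{lm:cut} show that an $S$-polarized steady state at $\gamma$ can exist only if
\begin{equation}\label{eq:necessary}
c_-(\gamma')\,\phi(S)\le1\qquad\text{for all }\gamma'\ge\max\{\gamma,\gamma_0\}\,.
\end{equation}
A general steady state can satisfy \eqref{eq:cut} in another way, by having many very short edges. We show that this is possible at only a few levels.

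\begin{prop}\label{prop:levels}
Let $\kappa>0$ and $\theta\in(0,1]$. Let $\vx$ be a steady state such that
\begin{equation}\label{eq:edge-condition}
\frac{f(z_{ij})}{2-z_{ij}}\ge\min\left\{\frac{z_{ij}}4,\,\kappa\right\}\qquad\text{for every edge }\{i,j\}\text{ of }\cG\,.
\end{equation}
The following statements hold:
\begin{enumerate}
\item The set $B$ of levels $\tau$ with $\kappa\,\phi(S_\tau)\ge1+\theta$ has Lebesgue measure at most $96\kappa\Lambda/\theta$. In particular, if $\kappa\phi\ge1+\theta$, then $\spr(\vx)\le96\kappa\Lambda/\theta$.
\item Suppose that $p_i=q_i$ for all $i$. If $\kappa\phi\ge1+\theta$, $4\kappa\le\sqrt\delta$, and $\theta^2\Phi\phi>256\gamma$, then $\vx$ is a consensus.
\end{enumerate}
\end{prop}

\begin{proof}
We call an edge \emph{short} if $z_{ij}<4\kappa$. Let $\tau\in B$. By \eqref{eq:cut} and \eqref{eq:edge-condition}, the edges that are not short carry at most a fraction $1/(1+\theta)$ of $\cut(S_\tau)$. Therefore,
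\begin{equation}\label{eq:short}
\text{short edges carry at least a fraction $\theta/2$ of $\cut(S_\tau)$.}
\end{equation}
The lower endpoint of each such edge has an opinion above $\tau-4\kappa$. Hence
\[
\vol\{i\in\cP:x_i>\tau-4\kappa\}\ge\vol(S_\tau)+\tfrac\theta2\cut(S_\tau)\,.
\]
By Lemma~\ref{lm:growth}, a subset of $B$ whose points are at least $4\kappa$ apart has at most $12\Lambda/\theta$ points. The intervals of length $8\kappa$ that are centered at the points of a maximal such subset cover $B$. This proves the first statement.

Under the hypotheses of the second statement, \eqref{eq:short} holds at every level. We follow the proof of Cheeger's inequality, using only short edges. Let $d_i=\vol(\{i\})$, let $m$ be a median of $\vx$ with respect to the weights $d_i$, and set
\[
u_i=(x_i-m)|x_i-m|\,,\qquad
T=\sum_{\{i,j\}\subseteq\cP}a_{ij}|u_i-u_j|\,,\qquad
D=\sum_{\{i,j\}\text{ short}}a_{ij}z_{ij}^2\,.
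\]
The vectors $\mathbf u$ and $\vx$ have the same level sets. Integrating the definitions of $\Phi$ and $\phi$ over the levels of $\mathbf u$ gives
\begin{equation}\label{eq:coarea}
\sum_id_i|u_i|\le\frac T\Phi\,,\qquad
\frac1{p(\cP)}\sum_{\{i,j\}\subseteq\cP}p_ip_j|u_i-u_j|\le\frac T\phi\,.
\end{equation}
We integrate \eqref{eq:short} in the same way. We then use $|u_i-u_j|\le z_{ij}(|u_i|^{1/2}+|u_j|^{1/2})$ and the Cauchy--Schwarz inequality to obtain
\[
\frac\theta2\,T\le\sum_{\{i,j\}\text{ short}}a_{ij}|u_i-u_j|\le\Bigl(2D\sum_id_i|u_i|\Bigr)^{1/2}\le\Bigl(\frac{2DT}\Phi\Bigr)^{1/2}.
\]
Thus $T\le8D/(\theta^2\Phi)$. Let $\bar x=\sum_ip_ix_i/p(\cP)$. Because $z_{ij}^2\le2|u_i-u_j|$, the second inequality in \eqref{eq:coarea} gives
\[
\sum_ip_i(x_i-\bar x)^2\le\frac{2T}\phi\le\frac{16D}{\theta^2\Phi\phi}\,.
\]
By \eqref{eq:elementary}, the function $F(x)=f(1-x)-f(1+x)$ satisfies $F'\le8\gamma$ on $[-1,1]$. Equation \eqref{eq:weak} with $\psi_i=x_i-\bar x$ now gives
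\[
\frac D2\le\sum_{\{i,j\}\subseteq\cP}a_{ij}f(z_{ij})z_{ij}
=\sum_ip_i\left[F(x_i)-F(\bar x)\right](x_i-\bar x)\le\frac{128\gamma}{\theta^2\Phi\phi}\,D\,.
\]
It follows that $D=0$. Therefore $T=0$, and $\vx$ is a consensus.
\end{proof}

\subsection{Sparsest cuts sustain polarization}

For a general split, $\rho(S)$ can be much larger than $\phi(S)$, because a weakly attached part of a camp can carry much of the cut. For a sparsest cut, such a part could be moved to the other camp. This observation underlies flow-based methods for improving cuts \cite{lang}. We turn it into a bound at every node. Our small parameter is
\begin{equation}\label{eq:eps}
\eps=\sqrt{\frac{K+\Lambda}\phi}\,,
\end{equation}
with $K$ and $\Lambda$ as in \eqref{eq:parameters}.

\begin{prop}\label{prop:rigid}
If $\eps\le1/2$, then every sparsest cut $S$ is anchored and $\rho(S)\le(1+400\eps)\,\phi$.
\end{prop}

\begin{proof}
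Let $\bar g=\cut(S)/p(S)\le\phi$. Consider a nonempty set $A\subseteq S$, and write $m=a(A,S\setminus A)$. We claim that
\begin{equation}\label{eq:load}
a(A,S^c)\le m+\bar g\,p(A)\,.
\end{equation}
This is clear if $p(A)=p(S)$. Otherwise, let $S'=S\setminus A$. Because $q(S'^c)\ge q(S^c)$ and $p(S')\le p(S)$, the optimality of $S$ gives
\[
\phi(S)\le\phi(S')\le\frac{\cut(S')}{\cut(S)}\cdot\frac{p(S)}{p(S')}\cdot\phi(S)\,.
\]
Hence $\cut(S')\ge\cut(S)-\bar g\,p(A)$. We also have $\cut(S')=\cut(S)-a(A,S^c)+m$, so \eqref{eq:load} follows. Consequently,
\begin{equation}\label{eq:cutA}
\cut(A)\le2m+\phi\,p(A)\,.
\end{equation}
If $A$ is a component of $S$, then $m=0$ and $\cut(A)>0$, so $p(A)>0$. The same argument applies to $S^c$. Therefore $S$ is anchored.

We next bound the exposure of $A$ to the opposing zealot. The inequality $\phi(A^c)\ge\phi$ implies that $q(A)\le2\cut(A)/\phi$ or $p(A^c)\le2\cut(A)/\phi$. In the second case, we use $q(A)\le Kp(A)+Kp(A^c)$. In both cases,
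\begin{equation}\label{eq:qA}
q(A)\le Kp(A)+\frac{2K}\phi\cut(A)\le3Kp(A)+m\,,
\end{equation}
where the last step uses \eqref{eq:cutA} and $K\le\phi/4$.

Now take $A=A(\tau)=\{i\in S:g_i>\tau\}$ with $\tau\ge\tau_0:=\bar g+3K+\eps\phi$, and suppose that this set is nonempty. The current that leaves it within the camp is
\[
J=\sum_{i\in A,\ j\in S\setminus A}a_{ij}(g_i-g_j)\,,
\]
and every term of this sum is nonnegative. Summing \eqref{eq:green} over $A$ gives $J+\tau p(A)\le a(A,S^c)+q(A)$. With \eqref{eq:load} and \eqref{eq:qA}, we obtain
\[
J+\eps\phi\,p(A)\le2m\,.
\]
This has two consequences. First, \eqref{eq:cutA} gives $\cut(A)\le4m/\eps$. Second, among the edges from $A$ to $S\setminus A$, those with $g_i-g_j>4$ have total weight at most $J/4\le m/2$. The other edges end in $A(\tau-4)$. Therefore,
\[
\vol(A(\tau-4))\ge\vol(A(\tau))+\frac m2\ge\vol(A(\tau))+\frac\eps8\cut(A(\tau))\,.
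\]
If $\max_Sg>\tau_0+4(k-1)$, then Lemma~\ref{lm:growth} applies to the sets $A_j=A(\tau_0+4(k-1-j))$ and gives $k\le48\Lambda/\eps$. Because $K$ and $\Lambda$ are at most $\eps^2\phi$, we conclude that
\[
\max_Sg\le\tau_0+\frac{192\Lambda}\eps\le\frac{\cut(S)}{p(S)}+200\eps\phi\,.
\]
Adding the corresponding bound for $S^c$ completes the proof.
\end{proof}

\subsection{The threshold}

\begin{thm}\label{thm:onset}
There exist $\eps_0>0$ and $C$, which depend only on $\delta$ and $r$, with the following property. Consider the SBCM on any connected graph, with any exposures, such that the parameter \eqref{eq:eps} satisfies $\eps\le\eps_0$. Let $\eta=\eps+1/\log\phi$.
\begin{enumerate}
\item Suppose that $0\le\gamma\le\Gamma(\phi)-C\eta$. Then every trajectory satisfies
\[
\limsup_{t\to\infty}\,\spr(\vx(t))\le C\eps\,.
\]
If $p_i=q_i$ for all $i$, then every trajectory converges to a consensus.
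\item Suppose that $\gamma\ge\Gamma(\phi)+C\eta$. Then every sparsest cut $S$ carries a linearly stable $S$-polarized steady state.
\item Suppose that $0\le\gamma\le\Gamma(\phi)+t$ for some $t\ge0$, and let $\vx$ be any steady state. Then
\[
\spr(\vx)\le C\eps\qquad\text{or}\qquad\spr(\vx)\ge2-\frac{C(1+t)}{\log\phi}\,.
\]
Additionally, all levels $\tau$ outside a set of measure at most $C\eps$ satisfy
\[
\phi(S_\tau)\le(1+C\eta)\,e^{(4-\delta)t}\,\phi\,.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Because $K\ge1$, we have $\phi\ge\eps_0^{-2}$. We choose $\eps_0$ last, so we may assume that $\phi$ is large and $\eta$ is small. In particular, $c(\Gamma(\phi))=1/\phi$, and $\Gamma(\phi)$ is comparable to $\log\phi$.

\medskip\noindent\textbf{Statement 1.}
Let $\theta=C_1\eta$, where $C_1\ge1$ is fixed below, and let $\kappa=(1+\theta)/\phi$. By \eqref{eq:c-slope}, there exists $C_2$ such that $\gamma'=\Gamma(\phi)-C_2\eta$ satisfies $c_-(\gamma')\ge\kappa$. For $\gamma\le\gamma'$, Lemma~\ref{lm:ratio} shows that every steady state satisfies \eqref{eq:edge-condition}. By Proposition~\ref{prop:levels}, its spread is at most $192\Lambda/(\eps\phi)\le192\eps$. Proposition~\ref{prop:basic} gives the claim about trajectories.

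Now suppose that $p_i=q_i$ for all $i$. We claim that $\eta^2\Phi\phi\ge\frac12\log\phi$. If $V\ge\sqrt\phi$, this follows from $\eps^2\Phi\phi\ge\log V$. Otherwise, $\Phi\ge1/V\ge\phi^{-1/2}$, so $\eta^2\Phi\phi\ge\sqrt\phi/\log^2\phi$. We can therefore fix $C_1$ so that $\theta^2\Phi\phi>256\,\Gamma(\phi)$. By Proposition~\ref{prop:levels}, every steady state is a consensus. Its common opinion is a zero in $(-1,1)$ of the analytic function $F(x)=f(1-x)-f(1+x)$. Because $F(1)\ne0$, there are finitely many such zeros. Every limit set is connected, so it is a single point.

\medskip\noindent\textbf{Statement 2.}
Let $S$ be a sparsest cut. By Proposition~\ref{prop:rigid} and \eqref{eq:c-slope}, we have $c(\gamma')\rho(S)\le1-1/\gamma'$ at $\gamma'=\Gamma(\phi)+C\eta/2$ if $C$ is large. Lemma~\ref{lm:bounds} gives $\gamma_S\le\gamma'$, and Theorem~\ref{thm:splits} applies.

\medskip\noindent\textbf{Statement 3.}
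Let $\gamma'=\Gamma(\phi)+t$. By \eqref{eq:c-slope}, we have $e^{-(4-\delta)t}\le c(\gamma')\phi\le1$. Proposition~\ref{prop:levels} with $\kappa=c_-(\gamma')$ and $\theta=\eps$ gives the claim about levels.

Suppose that $\spr(\vx)\le2-M/\gamma'$, where $M=4t+\log(32/\sqrt\delta)$. The second inequality in \eqref{eq:ratio} shows that \eqref{eq:edge-condition} holds with $\kappa=2/\phi$. Proposition~\ref{prop:levels} with $\theta=1$ then gives $\spr(\vx)\le192\Lambda/\phi\le C\eps$. Because $M/\gamma'\le C(1+t)/\log\phi$, the proof is complete.
\end{proof}

\begin{remark}
Some hypothesis of the form $\eps\le\eps_0$ is necessary. Consider an unweighted path on the nodes $1,\dots,n$ whose only nonzero exposures are $p_1=q_n=1$. Here $\phi=2$. The anchored splits are the sets $\{1,\dots,k\}$, and each of them has $\rho=n$. By Theorem~\ref{thm:splits}, all of their thresholds equal $\Gamma(n)+O(1)$.
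\end{remark}

\section{Consequences}\label{sec:consequences}

\subsection{Weak exposure}

Fix any connected graph, and multiply all exposures by $\mu>0$. This divides each $\phi(S)$ by $\mu$ and does not change $K$ or $\Lambda$. Theorem~\ref{thm:onset} therefore applies to every graph topology as $\mu\to0$. In this limit, Theorem~\ref{thm:splits} accounts for all stable states with substantial disagreement near the threshold.

\begin{cor}\label{cor:weak}
Fix $\cG$, the unscaled exposures, and $t>0$. If $\mu$ is sufficiently small and $\gamma\le\Gamma(\phi)+t$, then every steady state with spread at least $1$ is $S$-polarized for some split $S$. If $t$ is also sufficiently small, then $S$ is a sparsest cut.
\end{cor}

\begin{proof}
Lemma~\ref{lm:cut} gives $f(z_{ij})/(2-z_{ij})\le V/\phi$ for every edge. We apply Lemma~\ref{lm:ratio} with $\gamma'=\Gamma(\phi)+t$. As $\mu\to0$, it shows that every edge has length $o(1)$ or $2-o(1)$. Because the spread is at least $1$, there is an edge of the second type. The endpoints of such an edge have opinions $1-o(1)$ and $-1+o(1)$. Every node is joined to one of these endpoints by a path of edges of the first type, so the state is $S$-polarized for some $S$.

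By \eqref{eq:necessary}, we have $\phi(S)/\phi\le e^{(4-\delta)t}+o(1)$. The finitely many ratios $\phi(S)/\phi$ do not depend on $\mu$, so the last claim follows.
\end{proof}

\subsection{Community structure in regular graphs}

The computations of \cite[Section 5.2]{bcp} suggest that splits along communities polarize more readily than other splits. We quantify this effect for unweighted $d$-regular graphs with $p_i=q_i=1$.

\begin{cor}\label{cor:regular}
Consider a sequence of such graphs with $\phi^2/(d\log n)\to\infty$, and fix $t>0$. For all sufficiently large graphs in the sequence, the following statements hold:
\begin{enumerate}
\item If $\gamma\le\Gamma(\phi)-t$, then every trajectory converges to a consensus.
\item If $\Gamma(\phi)+t\le\gamma\le\Gamma(d)-t$, then the number of linearly stable polarized states is positive and is $o(2^n)$.
\item If $\gamma\ge\Gamma(d)+t$, then this number is $(1-o(1))\,2^n$.
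\end{enumerate}
\end{cor}

\begin{proof}
We have $\Phi\ge\phi/(2d)$, so $\Lambda\le4d\log n/\phi$ and $\eps\to0$. Theorem~\ref{thm:onset} gives the first statement and the positivity in the second.

Because $\phi\le2d$, we also have $d/\log n\to\infty$. Choose $S$ uniformly at random. By Hoeffding's inequality, with probability $1-o(1)$, every node has $(1+o(1))\,d/2$ neighbors in the opposite camp. In this event, $\phi(S)\ge4\cut(S)/n=(1+o(1))\,d$. Evaluating \eqref{eq:green} at a maximum of $g$ in each camp gives $\rho(S)\le(1+o(1))\,d$. By \eqref{eq:necessary}, such a split has no polarized steady state for $\gamma\le\Gamma(d)-t$. By Lemma~\ref{lm:bounds}, it has $\gamma_S\le\Gamma(d)+o(1)$. Theorem~\ref{thm:splits} converts these facts into the stated counts.
\end{proof}

Community structure thus creates a window of length $\Gamma(d)-\Gamma(\phi)$, which is approximately $\log(d/\phi)/(4-\delta)$, in which only atypically sparse splits polarize. Beyond this window, almost every split does so.

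\subsection{Spectral and computational predictions}

For $p_i=q_i=\mu$, the Rayleigh--Ritz theorem gives $\lambda_2/\mu\le\phi$, where $\lambda_2$ is the second-smallest eigenvalue of the combinatorial Laplacian of $\cG$. The ratio of these quantities can be arbitrarily large. On a path, for example, it has order $n$. Using the eigenvalue in place of $\phi$ then underestimates the threshold by $(\log n)/(4-\delta)+O(1)$ as $\mu\to0$. Our last result indicates that no efficiently computable quantity avoids such errors in general.

For a connected weighted graph with $p_i=q_i=1$, let $\gamma_c$ be the infimum of the values of $\gamma$ at which there is a steady state that is not a consensus.

\begin{cor}\label{cor:hard}
Fix a rational $\delta\in(0,4)$ and a constant $E>0$. A polynomial-time algorithm that estimates $\gamma_c$ with additive error at most $E$ gives a polynomial-time algorithm that estimates $\min_S\cut(S)/(|S||S^c|)$ to within a constant factor, for all graphs with nonnegative rational weights.
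\end{cor}

\begin{proof}
The minimum is $0$ for a disconnected graph. For a connected graph, we clear denominators, let $V_0$ be the resulting volume, and multiply all edge weights by an integer $M$. The new graph has $K=1$, $\phi\ge M/n$, and $\Lambda\le V_0\log(MV_0)$. We can thus choose $M$, with polynomially many digits, so that Theorem~\ref{thm:onset} gives $|\gamma_c-\Gamma(\phi)|\le1$. By \eqref{eq:c-slope}, the estimate of $\gamma_c$ determines $\log\phi=-\log c(\Gamma(\phi))$ with error at most $4(E+1)$.
\end{proof}

A recent preprint \cite{openai} shows that approximating the uniform sparsest cut of a graph with nonnegative rational weights is NP-hard for every constant factor. Given that result, it is NP-hard to locate $\gamma_c$ to within any additive constant.

\section{Conclusions and discussion}\label{sec:conclusions}

We related polarization in the SBCM to the topology of a general graph. Each split has its own threshold, which is set by how often a random walk within one camp encounters the other camp. When $\eps$ is small, the first threshold is determined by the sparsest cut, with an error that tends to $0$. The transition is abrupt, in the sense that no steady states of intermediate spread exist near it. Its location also differs in general from what Laplacian eigenvalues suggest.

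Our results have limitations. We considered scalar opinions and two zealot opinions. With more zealot opinions, it is natural to ask whether multiway cuts govern fragmentation in a similar way. We also did not estimate the sizes of basins of attraction, so we do not know how likely polarization is from random initial opinions above the threshold.

The factor $\log V$ in $\Lambda$ means that Theorem~\ref{thm:onset} does not cover arbitrarily large graphs of fixed degree and fixed exposures. Theorem~\ref{thm:splits}, the bound \eqref{eq:necessary}, and the consensus criterion in Proposition~\ref{prop:levels} have no such restriction. For balanced exposures, the factor is needed to locate the threshold only in Proposition~\ref{prop:rigid}. It remains open whether one can remove it by replacing a sparsest cut with a suitable nearby split.

\end{document}
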